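\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Phase transition in a finite volume in the $\phi^4$ theory in the Tsallis statistics: beyond first order in $q-1$ and beyond the free particle approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Symmetry restoration in the $\phi^4$ theory of volume $V$ is studied in the Tsallis statistics with the normalized $q$-expectation value. Earlier calculations kept the first order in $q-1$ and put a free Hamiltonian in the density operator. They give the critical physical temperature $2v/\sqrt q$, where $v$ is the vacuum condensate. We go beyond both restrictions. First, we solve the massless free particle approximation for all $0<q<1$ and all $V$. The critical temperature obeys the sharp bounds $2v<T_c<2v\sqrt{2-q}$, and the condensate and the mass are governed by $\eta=(1-q)/[1+(1-q)C]$, where $C$ is the heat capacity. Second, we keep the full interaction in the density operator, with a momentum cutoff. We obtain the effective potential to all orders in the coupling $\lambda$ and in $(1-q)V$, with an error $O((1-q)^2)$. At weak coupling and fixed $\lambda V$, the relative shift of $T_c$ is $\eta\,[\gamma(\lambda Vv^3/2)^{1/2}-3/4]$ with $\gamma=2\Gamma(3/4)/\Gamma(1/4)$. For $\lambda Vv^3<9/(8\gamma^2)\simeq2.46$, its sign is opposite to the one predicted by the free particle approximation.
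\end{abstract}

\section{Introduction}

Momentum spectra with power-law tails are common in high energy collisions. They are often described by the Tsallis statistics \cite{Tsallis}, which reduces to the Boltzmann-Gibbs (BG) statistics when the entropic parameter $q$ is one. Its usual formulation employs the normalized $q$-expectation value \cite{TMP} and the physical temperature \cite{Abe}.

In the BG statistics, the $\phi^4$ theory restores its symmetry at $T=2v$ to leading order in the coupling \cite{DJW}. Ishihara \cite{I1} extended this calculation to the Tsallis statistics in a small volume. To first order in $q-1$, and under the massless free particle approximation, he found that the thermal fluctuation $T^2/12$ is multiplied by $q$. The critical physical temperature is then $2v/\sqrt q$. He later treated the linear sigma model \cite{I2} and its Hartree factorization \cite{I3}, again to first order and with a free Hamiltonian in the density operator. A different approach, based on superstatistics, is taken in ref.~\cite{Ayala}.

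For free massless bosons, the partition function is known for all $0<q<1$ \cite{LM,MPPT}. It is a Wright function \cite{Aragao}, and its large volume behavior was analyzed in ref.~\cite{Chamati}. The combination $1+(1-q)C$, with $C$ the heat capacity, is known from studies of fluctuations \cite{LiuDu,I4}. It suggests that first order is inadequate once $|1-q|C$ is not small.

The purpose of this paper is to find the condensate, the mass and the critical temperature without the first order truncation, and then without the free particle approximation.

The results are as follows. Within the approximation of ref.~\cite{I1}, the factor $q$ is replaced by an explicit function of $q$ and $VT^3$, which lies between $1/(2-q)$ and $1$ (Theorem~1). For the interacting theory, we obtain the $q$-dependence of the effective potential with a remainder that is uniform in the volume (Theorem~2). Its weak coupling limit is explicit (Theorem~3). Well below the transition, this limit confirms the free particle result for the mean square condensate. It does not confirm the results for the mass and the critical temperature.

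Section~\ref{sec:theory} contains the exact solution and the formula for the interacting theory. Section~\ref{sec:est} evaluates the physical quantities, and section~\ref{sec:disc} discusses them. The estimates of sums, traces and integrals are proved in the appendices.

\section{Nonextensive effects beyond first order}
\label{sec:theory}

\subsection{The normalized $q$-expectation value}

We set $\e=1-q$ and $x_+=\max(x,0)$. Throughout the paper, $T$ is the physical temperature. The statistics is defined by
\begin{equation}
\rho_u=\Big[1-\frac{\e}{T}\big(H-\av{H}_q\big)\Big]_+^{1/\e},\qquad
\av{O}_q=\frac{\Tr(\rho_u^qO)}{\Tr\rho_u^q}.
\end{equation}
The temperature associated with the Lagrange multiplier is $T/(\Tr\rho_u)^{\e}$.

Put $a=q/\e$ and $E=\av H_q+T/\e$. Then $\rho_u^q$ is proportional to $[\e(E-H)]_+^{a}$, and the self-consistency condition is $T=\e\av{E-H}_q$. We can therefore label the solutions by $E$ and compute $T$ afterwards. The integral representations of a power \cite{Tsallis,Prato} give
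\begin{equation}
\av O_q=\frac{\int dz\,z^{-1/\e}e^{zE}\,\Tr(Oe^{-zH})}{\int dz\,z^{-1/\e}e^{zE}\,\Tr e^{-zH}},\qquad
T=\frac{\int dz\,z^{-1/\e-1}e^{zE}\,\Tr e^{-zH}}{\int dz\,z^{-1/\e}e^{zE}\,\Tr e^{-zH}} .
\label{rep}
\end{equation}
For $0<q<1$, the path is a vertical line with $\mathrm{Re}\,z>0$. For $q>1$, it is the positive real axis, and $E$ lies below the spectrum.

A free boson field with infinitely many modes has no such state for $q>1$. Indeed, any $N$ modes already give at least a constant times $x^N$ states below a large energy $x$, so $\Tr(H-E)^a$ diverges. We treat $q>1$ only in the presence of a cutoff.

\subsection{Exact solution under the massless free particle approximation}

The approximation of ref.~\cite{I1} is
\begin{equation}
V_{\rm eff}(\Phi)=\frac\lambda4\,(\Phi^2+3I-v^2)^2,\qquad I=\av{:\!\varphi^2\!:}_q .
\label{Veff}
\end{equation}
Here $I$ is computed with the normal ordered massless free Hamiltonian, and momentum sums are replaced by integrals. Thus
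\begin{equation}
\Tr e^{-zH}=e^{A/z^3},\qquad \Tr(:\!\varphi^2\!:e^{-zH})=\frac{e^{A/z^3}}{12z^2},\qquad A=\frac{\pi^2V}{90}.
\end{equation}
For $0<q<1$, integrating eq.~\eqref{rep} term by term gives
\begin{equation}
T=\frac{r_{a+1}}{r_a},\qquad I=\frac{r_{a+2}}{12\,r_a},\qquad
r_b(E)=\sum_{n\ge0}\frac{A^nE^{3n+b}}{n!\,\Gamma(3n+b+1)},\qquad E>0 .
\label{exact}
\end{equation}
These are the Wright series of refs.~\cite{LM,MPPT,Aragao,Chamati}. Their consequences for the transition follow from the next theorem. Define
\begin{equation}
\eta=\frac{1-q}{1+(1-q)C},
\label{eta}
\end{equation}
where, in this subsection, $C=12AT^3=2\pi^2VT^3/15$.

\begin{theorem}
Let $0<q<1$ and $V>0$. Every $T>0$ is attained in eq.~\eqref{exact}, and every solution satisfies
\begin{equation}
I=\frac{T^2}{12}(1-\delta),\qquad 0<\delta<\frac{1-q}{2-q},\qquad \delta=\eta+O(\eta^2).
\label{thm1}
\end{equation}
The constant in the remainder is independent of $q$, $V$ and $T$. For $q\ge1/2$, the solution at given $T$ is unique and $I$ increases strictly with $T$.
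\end{theorem}

To prove this, note that $r_b'=r_{b-1}$, and put
\begin{equation}
\theta_b=\frac{r_{b+1}}{r_b},\qquad \mu_b=\frac{Ar_{b+3}}{r_b},\qquad
X_b=\frac{E}{\theta_{b-1}}=b+3\mu_b,\qquad \delta_b=1-\frac{\theta_{b-1}}{\theta_{b-2}}=\theta_{b-1}'.
\end{equation}
The equality $E/\theta_{b-1}=b+3\mu_b$ follows by differentiating the series. Appendix~\ref{app:sums} shows that, uniformly for $b\ge2$,
\begin{equation}
0<\delta_b<\frac1{X_b},\qquad \delta_b=\frac1{b+12\mu_b}+O(X_b^{-2}).
\label{turan}
\end{equation}

Take $b=a+2=1+1/\e$ and $X=X_b>2$. Then $\delta=\delta_b$, and $0<\delta<1/b$ is the inequality in eq.~\eqref{thm1}. By eq.~\eqref{turan}, the sequence $\theta_a,\theta_{a+1},\dots$ decreases, so $X_b,X_{b+1},\dots$ increases. Hence $T(1-1/X)^j\le\theta_{a+j}\le T$. Since $\mu_b=A\theta_{a+2}\theta_{a+3}\theta_{a+4}$, we obtain
\begin{equation}
AT^3(1-1/X)^9\le\mu_b\le AT^3 .
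\label{mu}
\end{equation}
It follows that $X$ is comparable to $1/\eta=1/\e+12AT^3$, and that $b+12\mu_b=1/\eta+O(1)$. This gives $\delta=\eta+O(\eta^2)$.

The inequalities $(a+1)T\le E\le(b+3AT^3)T$ show that $T$ takes all positive values. If $q\ge1/2$, then $a+1\ge2$, so $\theta_a'$ and $\theta_{a+1}'$ are both positive. Therefore $T=\theta_a$ and $I=\theta_a\theta_{a+1}/12$ increase strictly with $E$. The proof is complete.

\subsection{The interaction in the density operator}

We now take a periodic cube of volume $V$ and keep the modes with $|k|\le\Lambda$. Let $\mathcal N$ be their number. The Hamiltonian is
\begin{equation}
H=\int d^3x\Big[\frac12\pi^2+\frac12(\nabla\phi)^2+\frac\lambda4(\phi^2-v^2-3G)^2\Big]-\sum_k\frac{|k|}2,
\qquad G=\frac1V\sum_{k\ne0}\frac1{2|k|}.
\label{H}
\end{equation}
Up to a constant, this is the Hamiltonian with potential $\lambda(\phi^2-v^2)^2/4$, normal ordered with respect to the massless modes $k\neq0$. No term is dropped, and the zero mode $\bar\phi=V^{-1}\int d^3x\,\phi$ is a dynamical variable.

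In a finite volume $\av\phi_q=0$. We describe the transition by the distribution of the zero mode and the associated constraint effective potential \cite{OWY}:
\begin{equation}
p_q(\Phi)=\av{\delta(\bar\phi-\Phi)}_q,\qquad U_q(\Phi)=-\frac TV\ln p_q(\Phi).
\end{equation}
As with $V_{\rm eff}$, the squared mass $m_q^2$ is the curvature at the minimum. The critical temperature $T_c(q)$ is the temperature at which $U_q''(0)=0$. The quantity $\av{\bar\phi^2}_q$ is the mean square condensate.

We use the free reference function
\begin{equation}
Z_0(\beta)=\Big(\frac V{2\pi\beta}\Big)^{1/2}\prod_{k\ne0}\frac1{1-e^{-\beta|k|}},\qquad
\mathcal E=-\partial_\beta\ln Z_0,\qquad C=\beta^2\partial_\beta^2\ln Z_0 .
\end{equation}
Each mode contributes at most one to $C$, so $0<C\le\mathcal N$. From now on, $\eta$ is given by eq.~\eqref{eta} with this $C$ at $\beta=1/T$.

\begin{theorem}
Fix $\Lambda$, positive numbers $g_1<g_2$, $V_0$, $\kappa$, $R$, and a compact interval $J\subset(0,\infty)$. Suppose that
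\begin{equation}
V\ge V_0,\qquad g_1\le\lambda V\le g_2,\qquad -\frac1{2\mathcal N}\le\e\le\frac\kappa V,
\label{range}
\end{equation}
and that $\e\neq0$ is sufficiently small. For $1/\beta\in J$, the choice $E=1/(\e\beta)+\mathcal E(\beta)$ gives a self-consistent state with $T=1/\beta+O(\e)$. Let $f_q$ be a moment $\av{\bar\phi^{2n}}_q$ or a derivative $\partial_\Phi^jp_q(\Phi)$ with $|\Phi|\le R$. Let $f_1(T)$ be the same quantity in the BG statistics of the interacting Hamiltonian \eqref{H}. Then
\begin{equation}
f_q=f_1(T)-\frac\eta2\,T^2\,\partial_T^2f_1(T)+O(\e^2).
\label{thm2}
\end{equation}
The smallness condition and the remainders depend only on the fixed data and on $n$ or $j$.
\end{theorem}

There is no expansion in $\lambda$ or in $\e V$ here, and the theorem holds through the transition. For $\e C\to0$, it reduces to the general first order formula, eq.~(7) of ref.~\cite{I3}. For large $\e C$, we have $\eta\simeq1/C$, and the correction has the form familiar from the comparison of the microcanonical and canonical ensembles \cite{LPV}.

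For the proof, define
\begin{equation}
W(z,\Phi)=\frac{\Tr[e^{-zH}\delta(\bar\phi-\Phi)]}{Z_0(z)},\qquad W(z)=\int d\Phi\,W(z,\Phi),\qquad
\chi(z)=zE-\frac{\ln z}\e+\ln Z_0(z).
\end{equation}
Our choice of $E$ gives $\chi'(\beta)=0$ and $\beta^2\chi''(\beta)=1/\e+C(\beta)$. By eq.~\eqref{rep}, each of $f_q$ and $T$ has the form $\int e^\chi F\,dz/\int e^\chi W\,dz$, where $F$ is one of
\begin{equation}
\partial_\Phi^jW(z,\Phi),\qquad \int d\Phi\,\Phi^{2n}W(z,\Phi),\qquad W(z)/z .
\label{F}
\end{equation}
Appendix~\ref{app:traces} shows that, for real $z$ in a compact subset of $(0,\infty)$, all derivatives of $F$ are bounded and $W(z)$ is bounded below, uniformly in $V$. Appendix~\ref{app:int} deduces that
\begin{equation}
\frac{\int e^\chi F\,dz}{\int e^\chi\,dz}=F(\beta)+M_1F'(\beta)+\frac{M_2}2F''(\beta)+O(\e^2),\qquad
M_1=O(\e),\quad M_2=-\frac1{\chi''(\beta)},
\label{saddle}
\end{equation}
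with $M_1$ independent of $F$.

Write $F=fW$ and $M=M_1+M_2W'/W$. The quotient of the integrals is then $f+Mf'+M_2f''/2+O(\e^2)$. The choice $f=1/z$ gives
\begin{equation}
T=\beta^{-1}-M\beta^{-2}+M_2\beta^{-3}+O(\e^2).
\end{equation}
For the other choices, $f(\beta)=f_1(1/\beta)$. The chain rule gives
\begin{equation}
f_q=f_1+(T-\beta^{-1})\,\partial_Tf_1+\tfrac12M_2\beta^{-4}\,\partial_T^2f_1+O(\e^2),
\end{equation}
with $f_1$ and its derivatives taken at $1/\beta$. The first two terms combine into $f_1(T)+O(\e^2)$, and $M_2\beta^{-4}=-\eta T^2+O(\e^2)$. This proves eq.~\eqref{thm2}.

\section{Estimation of the critical temperature, the mass and the condensate}
\label{sec:est}

\subsection{Results under the massless free particle approximation}

Equations~\eqref{Veff} and \eqref{thm1} give, for all $0<q<1$ and $V>0$,
\begin{equation}
\Phi^2=\Big[v^2-\frac{(1-\delta)T^2}4\Big]_+,\qquad
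m^2=\begin{cases}2\lambda\Phi^2&(\Phi\neq0),\\ \lambda\,[(1-\delta)T^2/4-v^2]&(\Phi=0).\end{cases}
\label{freePhi}
\end{equation}
The critical temperature satisfies $T_c=2v/\sqrt{1-\delta}$. Therefore
\begin{equation}
2v<T_c<2v\sqrt{2-q},\qquad \frac{T_c}{2v}=1+\frac\eta2+O(\eta^2).
\label{freeTc}
\end{equation}
Both bounds are sharp. For $V\to\infty$, we have $\eta\to0$, and $T_c-2v=O(1/V)$ uniformly in $q$. For $V\to0$, eq.~\eqref{mu} gives $\mu_b\to0$, so $\delta\to1/b$ by eq.~\eqref{deltab} and $\sigma^2\le\mu_b$ (appendix~\ref{app:sums}).

The result $\delta=1-q$ of ref.~\cite{I1} is recovered when both $1-q$ and $(1-q)C$ are small. Since $q(2-q)<1$, the value $2v/\sqrt q$ exceeds the exact one at every volume.

As an example, take $q=0.9$ and $v^3V=0.2$, as in ref.~\cite{I1}. Summing the first four terms of the series by hand, we find that $r_{11}=4v^2r_9$ at $E\simeq21.64v$. This gives $T_c\simeq2.087v$, whereas $2v/\sqrt q\simeq2.108v$.

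\subsection{Results for the interacting theory at weak coupling}

We take $V\to\infty$ at fixed $g=\lambda V$, with $\e$ in the range \eqref{range}, and then $\Lambda\to\infty$. Arrows in this subsection denote this limit. The side $L$ of the box then satisfies $1/T\ll L\ll1/m$. This is the natural domain of the approximation \eqref{Veff}: the box is large enough to replace sums by integrals, and small enough to neglect the mass of the nonzero modes. The treatment of the zero mode is the one familiar from finite size scaling \cite{BZJ}.

Appendix~\ref{app:traces} shows that, together with all derivatives and moments,
\begin{equation}
p_1\to p_\infty=\frac1{N(T)}\exp\Big(-\frac{gs^2}{4T}\Big),\qquad s=\Phi^2+\frac{T^2}4-v^2,
\label{pinf}
\end{equation}
where $N(T)$ normalizes the distribution. Thus $U_1/\lambda\to s^2/4$ up to a constant, and $T_c(1)\to2v$. In the BG statistics, our definitions reproduce eq.~\eqref{Veff}.

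Write $\av\cdot_\infty$ for the average with $p_\infty$, and put
\begin{equation}
\nu=T\partial_T\ln N=\Big\langle\frac{gs^2}{4T}-\frac{gTs}4\Big\rangle_\infty,\qquad
\gamma=\frac{2\Gamma(3/4)}{\Gamma(1/4)}\simeq0.676 .
\end{equation}

\begin{theorem}
For the states of Theorem~2, in the above limit,
\begin{align}
\frac{U_q-U_1}{\lambda\eta}&\to\frac{(2\nu+1)T^2}8\,s+\Big(\frac{gT^3}{32}-\frac{\nu+1}4\Big)s^2-\frac{gT}{16}\,s^3+\frac g{32T}\,s^4+\mathrm{const},
\label{U}\\
\frac{T_c(q)-T_c(1)}{\eta\,T_c(1)}&\to\gamma\sqrt{\frac{gv^3}2}-\frac34,
\label{Tc}\\
\frac{m_q^2-m_1^2}{\eta\,m_1^2}&\to\frac{gT^3}8-\nu-1-\frac{(2\nu+1)T^2}{4v^2-T^2}\qquad(T<2v),
\label{mass}\\
\frac{\av{\bar\phi^2}_q-\av{\bar\phi^2}_1}\eta&\to-\frac{T^2}2\,\partial_T^2\av{\Phi^2}_\infty .
\label{cond}
\end{align}
Equation~\eqref{U} holds with all $\Phi$-derivatives on bounded intervals. For $T>2v$, $(m_q^2-m_1^2)/(\lambda\eta)$ tends to twice the $s$-derivative of its right-hand side at $\Phi=0$.
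\end{theorem}

To prove this, note that $\eta$ is comparable to $\e$ in the range \eqref{range}, and that $\e\to0$. The remainder in eq.~\eqref{thm2} therefore vanishes after division by $\eta$. This gives eq.~\eqref{cond}. With $\psi=-\ln p_\infty$, it also gives
\begin{equation}
\frac{U_q-U_1}{\lambda\eta}\to\frac T{2g}\,\frac{T^2\partial_T^2p_\infty}{p_\infty}=\frac T{2g}\big[(T\partial_T\psi)^2-T^2\partial_T^2\psi\big].
\end{equation}
From eq.~\eqref{pinf},
\begin{equation}
T\partial_T\psi=\nu+\frac{gTs}4-\frac{gs^2}{4T},\qquad
T^2\partial_T^2\psi=\frac{gs^2}{2T}-\frac{gTs}4+\mathrm{const},
\end{equation}
and eq.~\eqref{U} follows. The statement for $T>2v$ is its second derivative at $\Phi=0$.

The zero of $U_1''(0)$ as a function of $T$ is simple in the limit, and the minimum of $U_1$ is nondegenerate for $T<2v$. Their displacements are therefore given by linearization about the exact BG values, and the coefficients converge to those computed from $s^2/4$ and eq.~\eqref{U}. To linear order in $\eta$, the stationary point in $s$ moves to
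\begin{equation}
s_*=-\eta(2\nu+1)T^2/4 .
\label{sstar}
\end{equation}
At the minimum, $m^2=4\Phi^2\partial_s^2U$ with $\Phi^2=v^2-T^2/4+s_*$. This gives eq.~\eqref{mass}.

The transition occurs when $T^2/4-v^2=s_*$, so the relative shift of $T_c$ is $-\eta(\nu+1/2)$. At $T=2v$, the variable $y=\Phi(g/T)^{1/4}$ has the weight $e^{-y^4/4}$, for which $\av{y^2}=\gamma$ and $\av{y^4}=1$. Hence $\nu=1/4-\gamma(gv^3/2)^{1/2}$. This gives eq.~\eqref{Tc} and completes the proof.

\medskip
We now compare these results with the free particle approximation.

\emph{Critical temperature.} The coefficient $1/2$ in eq.~\eqref{freeTc} is replaced by the right-hand side of eq.~\eqref{Tc}. This is negative for
\begin{equation}
\lambda Vv^3<\frac9{8\gamma^2}\simeq2.46 .
\end{equation}
In that range, $T_c$ is lowered for $q<1$ and raised for $q>1$, contrary to the prediction $2v/\sqrt q$. For large $\lambda Vv^3$, the signs agree, but the true shift is larger by the factor $\gamma(2\lambda Vv^3)^{1/2}$.

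\emph{Mass.} At fixed $T<2v$ and large $g$, Laplace's method gives $\nu=1/2+T^2/(4v^2-T^2)+O(1/g)$. The first term of eq.~\eqref{mass} then dominates. With $C\simeq2\pi^2VT^3/15$, we obtain
\begin{equation}
\frac{m_q^2}{m_1^2}-1\simeq\frac{15\lambda}{16\pi^2}\,\frac{(1-q)C}{1+(1-q)C}.
\label{adiab}
\end{equation}
This term is absent from eq.~\eqref{freePhi}.

It can be checked thermodynamically at large $(1-q)C$, where energy fluctuations are suppressed. For the free energy density $f=-\pi^2T^4/90+\lambda s^2/4$, the curvature at fixed entropy is $f_{\Phi\Phi}-f_{\Phi T}^2/f_{TT}$. At the minimum, this equals $2\lambda\Phi^2[1+15\lambda/(16\pi^2)+O(\lambda^2)]$. Thus eq.~\eqref{adiab} interpolates between the isothermal and the adiabatic curvature.

\emph{Condensate.} At fixed $T<2v$ and large $g$, we have $\av{\Phi^2}_\infty=v^2-T^2/4+O(1/g)$, also after differentiation. The shift \eqref{cond} is then $\eta T^2/4$, in agreement with eq.~\eqref{freePhi}.

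Near the transition, $\av{\Phi^2}_\infty=(T/g)^{1/2}\av{y^2}$ with the weight $e^{-y^4/4-xy^2/2}$, where $x=(T^2/4-v^2)(g/T)^{1/2}$. At $T=2v$, we have $T\partial_Tx=(2gv^3)^{1/2}$ and $\partial_T^2x=0$. There also $\partial_x\av{y^2}=-(1-\gamma^2)/2$ and $\partial_x^2\av{y^2}=\gamma^3/2$. Hence
\begin{equation}
\frac{\av{\bar\phi^2}_q-\av{\bar\phi^2}_1}{\eta\,\av{\bar\phi^2}_1}\to
\frac18+\frac{1-\gamma^2}{4\gamma}\sqrt{2gv^3}-\frac{\gamma^2}2\,gv^3\qquad(T=2v).
\end{equation}
This is negative when $gv^3$ exceeds about $2.5$. The condensate at the transition then increases with $q$, whereas it decreases with $q$ well below the transition.

\section{Discussion and conclusion}
\label{sec:disc}

We have determined the nonextensive effects on symmetry restoration at two levels. Under the massless free particle approximation, the solution covers all $0<q<1$ and all volumes. It shows that the size of the effect is set by $\eta$ rather than by $1-q$. In the interacting theory, the same parameter appears, but its coefficients in the critical temperature and the mass are different.

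Equation~\eqref{thm2} explains the difference. The free particle approximation applies the operator $T^2\partial_T^2$ to the thermal fluctuation $T^2/12$ alone. In the interacting theory, it acts on the normalized probability $p_1(\Phi)$. This produces the square of $\partial_T\ln p_1$, which measures the energy exchanged with the other modes when the condensate changes. A free density operator does not contain this exchange. Consequently, an approximation that becomes exact at $q=1$ can give the wrong sign for the derivative with respect to $q$.

The results have the following limitations. In a finite volume, the transition is rounded, and small shifts depend on the definitions. For example, the minimum \eqref{sstar} and the mean square \eqref{cond} shift differently. We defined $T_c$ and $m$ by the curvature of the potential, as in ref.~\cite{I1}, so $m$ is not a pole mass. Theorems~2 and 3 assume that $(1-q)V$ is bounded, and their estimates are not uniform in the cutoff. They concern the branch of solutions specified in Theorem~2, and we have not excluded other branches. The allowed window of $q>1$ closes as the cutoff is removed.

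In summary, the first order result $T_c=2v/\sqrt q$ is replaced by eq.~\eqref{freeTc} within its own approximation, and by eq.~\eqref{Tc} in the weakly interacting theory. It would be useful to extend the interacting result to fixed $q<1$ at large volume, and to the linear sigma model.

\appendix
\section{Sums}
\label{app:sums}

We prove eq.~\eqref{turan}. Let $b\ge2$, and let $n$ be a random integer whose weights $w_n$ are proportional to the terms of $r_b$. Its mean is $\mu=\mu_b$. Denote its variance by $\sigma^2$, and put $X=b+3\mu$. Differentiating the series twice gives
\begin{equation}
\delta_b=1-\frac{r_br_b''}{(r_b')^2}=\frac{X-9\sigma^2}{X^2}<\frac1X .
\label{deltab}
\end{equation}
The weights satisfy
\begin{equation}
P(n)\,w_n=AE^3\,w_{n-1},\qquad P(n)=n(3n+b)(3n+b-1)(3n+b-2).
\label{rec}
\end{equation}

\emph{Positivity.} We group the terms of a product of two series by total degree, as is usual for inequalities of Tur\'an type \cite{KS}. Let $n'$ be an independent copy of $n$, and put
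\[
N=n+n',\qquad u=\tfrac32(n-n'),\qquad h=\tfrac32N+b-1 .
\]
Then $X-9\sigma^2=\av{h+1-2u^2}$. By eq.~\eqref{rec}, $P(n)w_nw_{n'}=P(n'+1)w_{n-1}w_{n'+1}$. Multiplying by $n-n'$, summing at fixed $N$ and symmetrizing, we find
\begin{equation}
\big\langle(n-n')[P(n)-P(n')]-P(n)-P(n')\big\rangle_N=0 .
\end{equation}
We have $3P(n)=Q(h+u)$ and $3P(n')=Q(h-u)$, where $Q(x)=(x-b+1)(x^3-x)$. The identity becomes $\av{D(u^2)}_N=0$, with
\begin{equation}
D(x)=(2h+N-1)\,x^2+\big[\tfrac23Q'(h)-\tfrac12Q''(h)\big]x-Q(h).
\end{equation}
Direct substitution gives
\begin{equation}
D\Big(\frac{h+1}2\Big)=\frac{(h+1)(2h+1)}{12}\,\big[(h-3)(2h-1)-3N\big].
\end{equation}
For $N\ge2$, we have $h\ge4$ and $2h-1>3N$, so this value is positive. Moreover, $D$ is convex and $D(0)<0$. Jensen's inequality gives $D(\av{u^2}_N)\le0$, and hence $\av{u^2}_N<(h+1)/2$. Every $N\ge2$ thus contributes positively to $X-9\sigma^2$.

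With the normalization $w_0=1$, the terms $N=0,1,2$ contribute a positive multiple of
\begin{equation}
b-2(3-b)w_1+[\,b+3-(15-b)\rho\,]\,w_1^2,\qquad \rho=\frac{(b+1)(b+2)(b+3)}{(b+4)(b+5)(b+6)} .
\end{equation}
For $b\ge3$, the term $N=0$ is positive and the term $N=1$ is nonnegative. For $2\le b<3$, we have $\rho<1/4$, so the expression exceeds $2-2w_1+7w_1^2/4>0$. Hence $\delta_b>0$.

\emph{Uniform estimate.} For $b\ge0$, the function $\sum_nx^n/[n!\,\Gamma(3n+b+1)]$ is a constant times $\prod_j(1+x/x_j)$ with all $x_j>0$. This is a case of the theorem on the zeros of Wright functions with positive parameters \cite{BTK}. Therefore $n$ is a sum of independent Bernoulli variables. It follows that $\sigma^2\le\mu\le X/3$, and that the cumulants of orders three to five are $O(\sigma^2)$. The third central moment is thus $O(\sigma^2)$, and the fourth and fifth are $O(\sigma^2X)$.

Equation~\eqref{rec} implies $\av{(n-\mu)P(n)}=\av{P(n)}$. We expand the quartic $P$ about $\mu$ and use $P^{(k)}(\mu)=O(X^{4-k})$. This gives
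\[
\sigma^2\,[P'(\mu)+O(X^2)]=P(\mu).
\]
Since $P'(\mu)\ge X(X-1)(X-2)$, for large $X$ we obtain
\begin{equation}
\sigma^2=\frac{P(\mu)}{P'(\mu)}\,[1+O(1/X)]=\frac{\mu X}{X+9\mu}\,[1+O(1/X)].
\end{equation}
Substitution in eq.~\eqref{deltab} gives $\delta_b=1/(X+9\mu)+O(X^{-2})$. For bounded $X$, this estimate follows from $0<\delta_b<1/X$.

\section{Traces}
\label{app:traces}

In this appendix and the next, $c$ and $c'$ denote positive constants that are uniform in the range \eqref{range}.

\emph{Real arguments.} Put $g=\lambda V$ and $w^2=v^2+3G$. The Feynman-Kac formula \cite{Simon} gives
\begin{equation}
W(\beta,\Phi)=\mathbb E\,e^{-S},\qquad
S=\frac{\beta g}4\int_0^1\!d\tau\int\frac{d^3x}V\,\big[(\Phi+\varphi)^2-w^2\big]^2\ge0,
\label{FK}
\end{equation}
where
\begin{equation}
\varphi(\tau,x)=\sqrt{\frac\beta V}\,B(\tau)+\frac1{\sqrt V}\sum_{k\ne0}\sum_{l\in\mathbb Z}
\frac{\xi_{kl}\,e^{ikx+2\pi il\tau}}{\sqrt{\beta k^2+(2\pi l)^2/\beta}} .
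\label{field}
\end{equation}
Here $B$ is a standard Brownian bridge. The $\xi_{kl}$ are standard complex Gaussian variables, independent of $B$ and of each other apart from $\xi_{-k,-l}=\bar\xi_{kl}$. The variance of $\varphi(\tau,x)$ is
\begin{equation}
G+\frac1V\sum_{k\ne0}\frac1{|k|(e^{\beta|k|}-1)}+\frac\beta V\,\tau(1-\tau)\le c\,(\beta+1/\beta),
\label{var}
\end{equation}
because $V^{-1}\sum_{0<|k|\le\Lambda}|k|^{-2}$ is bounded in three dimensions.

The $n$th $\beta$-derivative of each coefficient in eq.~\eqref{field} is at most $c_n\beta^{-n}$ times the coefficient. For $\beta$ in a compact set, every $\partial_\beta^n\varphi(\tau,x)$ is therefore Gaussian with bounded variance. Minkowski's inequality then bounds every $L^p$ norm of $\partial_\beta^n\partial_\Phi^jS$ by $c(1+\Phi^4)$. This is where the bound on $\lambda V$ is used.

Let $\bar\varphi$ be the space-time average of $\varphi$. It is Gaussian with variance $\beta/(12V)$. Jensen's inequality gives
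\begin{equation}
S\ge\frac{\beta g}4\big[(\Phi+\bar\varphi)^2-w^2\big]_+^2,
\label{Jensen}
\end{equation}
so $\mathbb E\,e^{-2S}\le ce^{-c'\Phi^2}$. Differentiating eq.~\eqref{FK} and using H\"older's inequality, we obtain
\begin{equation}
|\partial_\beta^n\partial_\Phi^jW(\beta,\Phi)|\le c\,e^{-c'\Phi^2}.
\label{realbound}
\end{equation}
Also, $W(\beta,\Phi)\ge e^{-\mathbb ES}\ge c$ for $|\Phi|\le R$. These are the bounds used in Theorem~2.

For general $\beta>0$, eqs.~\eqref{var} and \eqref{Jensen} bound each function $F$ of eq.~\eqref{F} by a polynomial in $\beta$ and $1/\beta$, uniformly in $V$.

\emph{Complex arguments.} For $\mathrm{Re}\,z$ in a compact subset of $(0,\infty)$, we claim that
\begin{equation}
|Z_0(z)F(z)|\le c\,V^{j/2}Z_0(\mathrm{Re}\,z),
\label{complexbound}
\end{equation}
where $j$ is the number of $\Phi$-derivatives in $F$. For $j=0$, this follows from the positivity of the spectral weights.

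For $j>0$, let $\Psi_n(\Phi)$ be the eigenfunctions of $H$, with eigenvalues $E_n$. We regard them as smooth functions of $\Phi$ with values in the Hilbert space of the nonzero modes. The Feynman-Kac formula gives
\begin{equation}
\sum_ne^{-\beta E_n}\big(\Psi_n(\Phi),\Psi_n(\Phi')\big)=Z_0(\beta)\,e^{-V(\Phi-\Phi')^2/2\beta}\,\mathbb E\,e^{-S},
\end{equation}
where $\Phi$ is replaced by $(1-\tau)\Phi+\tau\Phi'$ in $S$. Take finite differences of order $i$ in both variables at $\Phi'=\Phi$. Fatou's lemma and the above bounds on derivatives of $S$ give
\[
\sum_ne^{-\beta E_n}\|\partial_\Phi^i\Psi_n\|^2\le cV^iZ_0(\beta).
\]
The Leibniz rule and the Cauchy-Schwarz inequality now yield
\[
\sum_ne^{-\beta E_n}\big|\partial_\Phi^j\|\Psi_n\|^2\big|\le cV^{j/2}Z_0(\beta).
\]
This holds for every $j$, locally uniformly in $\Phi$. It justifies termwise differentiation and proves eq.~\eqref{complexbound}.

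\emph{Weak coupling limit.} Let $V\to\infty$ at fixed $g$, $\beta$ and $\Phi$. The mean square of the covariance of $\varphi$, taken over two space-time points, is the sum of the squares of its eigenvalues. By eq.~\eqref{field}, this is
\[
O\Big(V^{-2}\sum_{k\ne0}|k|^{-4}\Big)+O(1/V)=O(V^{-2/3}).
\]
By Wick's theorem, the covariance of the integrand of $S$ at two points is at most $c$ times the absolute value of the covariance of $\varphi$. Hence $\mathrm{Var}\,S\to0$, and so $W(\beta,\Phi)-e^{-\mathbb ES}\to0$. Equation~\eqref{var} gives
\begin{equation}
\mathbb ES\to\frac{\beta g}4\,(\Phi^2+3I_\Lambda-v^2)^2+\text{(a term independent of $\Phi$)},\qquad
I_\Lambda=\frac1{2\pi^2}\int_0^\Lambda\frac{k\,dk}{e^{\beta k}-1}.
\end{equation}
By eq.~\eqref{realbound} and the Arzel\`a-Ascoli theorem, all derivatives converge as well. The same bound allows integration over $\Phi$. Finally, $I_\Lambda\to T^2/12$ with all derivatives as $\Lambda\to\infty$. This proves eq.~\eqref{pinf}.

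\section{Integrals}
\label{app:int}

We prove eq.~\eqref{saddle}. In the range \eqref{range}, $V=O(1/|\e|)$. All derivatives of $\chi$ are therefore $O(1/|\e|)$ in a fixed complex neighborhood of $\beta$. Also, $|\chi''(\beta)|\ge c/|\e|$.

\emph{The case $q>1$.} Since $C\le\mathcal N\le1/(2|\e|)$, we have $\chi''(z)\le-1/(2|\e|z^2)$ on the whole positive axis. Hence
\[
\chi(z)-\chi(\beta)\le-\frac{z/\beta-1-\ln(z/\beta)}{2|\e|}.
\]
We also have $E<0\le H$, because $\mathcal E\le\mathcal N/\beta$. The polynomial bound on $F$ shows that the integrals converge for small $|\e|$, and that the region away from $\beta$ is exponentially small. Laplace's method, with the bounds \eqref{realbound} near $\beta$, gives eq.~\eqref{saddle}.

\emph{The case $q<1$.} Put $z=\beta+iy$ and $r^2=K\e\ln(1/\e)$. By eq.~\eqref{complexbound},
\begin{equation}
|e^{\chi(z)}F(z)|\le c\,\e^{-j/2}e^{\chi(\beta)}(1+y^2/\beta^2)^{-1/(2\e)} .
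\end{equation}
We fix $K$ so large that the region $|y|>r$ contributes $O(\e^3e^{\chi(\beta)})$. The same holds with $F$ replaced by one.

It remains to control $F$ for $|y|\le r$, although its derivatives have been bounded only on the real axis. The first derivative of $\ln Z_0$ is real on that axis, and the second is $O(V)$. Thus, on the disc $|z-\beta|\le2r$, eq.~\eqref{complexbound} gives
\begin{equation}
|F(z)|\le c\,\e^{-j/2}e^{c'Vr^2}\le\e^{-K'}
\end{equation}
for some constant $K'$. Here we used $V\e\le\kappa$.

Let $F_l$ be the Taylor polynomial of $F$ of degree $l$ at $\beta$. By eq.~\eqref{realbound}, $|F-F_l|\le c_lr^{l+1}$ on the real diameter of the disc. We apply the two-constants theorem \cite{Ransford} to each half-disc. It states that an analytic function bounded by $B$ in a domain, and by $B'\le B$ on a boundary arc of harmonic measure $\omega$ at a point, is bounded by $B'^{\,\omega}B^{1-\omega}$ at that point.

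On the segment $|y|\le r$, the harmonic measure of the diameter is at least $1-(4/\pi)\arctan(1/2)>1/3$. Therefore
\begin{equation}
|F-F_l|\le c_l'\,r^{(l+1)/3}\e^{-K'}=O(\e^2)
\end{equation}
on the segment, for a sufficiently large fixed $l$. In particular, $F=F_3+O(y^4+\e^2)$ there.

On the same segment, $|y|^3/\e\to0$, and so
\begin{equation}
e^{\chi(z)-\chi(\beta)}=e^{-\chi''(\beta)y^2/2}\Big[1-\frac i6\chi'''(\beta)y^3+O\Big(\frac{y^4}\e+\frac{y^6}{\e^2}\Big)\Big].
\end{equation}
The integral of this weight and that of its absolute value are both of order $\e^{1/2}$. The normalized moments of $iy$ of orders one, two and three are $O(\e)$, $-1/\chi''(\beta)+O(\e^2)$ and $O(\e^2)$, respectively. The fourth absolute moment is $O(\e^2)$. Integrating $F_3$ and the remainder proves eq.~\eqref{saddle}.

\end{document}
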